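# Photonuclear interactions at very high energies: exact summation of vector meson dominance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum exactly all diagonal and nondiagonal transitions of generalized vector meson dominance, for mesons that are light-front $q\bar q$ bound states in an arbitrary smooth potential. The potential drops out of the answer. At every $Q^2\ge0$ the cross sections $\sigma_T$ and $\sigma_L$ are determined by the $e^+e^-$ ratio $R$ and the dipole cross section. At large $Q^2$ the hadronic sum equals the perturbative dipole formula within an explicit error that does not depend on energy, so no separate hard component is needed. At very high energies we obtain closed formulas with controlled remainders, including one for the real photon. With the $\rho$, $\omega$ and $\phi$ masses and leptonic widths as input, that formula gives 0.14 GeV for the effective quark mass, which dipole models usually tune to photoproduction data.

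## 1. Introduction

Deep inelastic scattering at small $x$ has two standard descriptions. At large $Q^2$ the photon is treated as a free $q\bar q$ dipole [1, 2]. At small $Q^2$, the region that matters for cosmic ray muons, confinement is essential and the photon is treated as a superposition of vector mesons. Generalized vector meson dominance (VMD) [3, 4] rests on the double dispersion relation

$$\sigma(W,Q^2)=\int\frac{dM^2\,dM'^2\,\rho(W,M^2,M'^2)}{(M^2+Q^2)(M'^2+Q^2)},\tag{1}$$

where $W$ is the photon-nucleon energy. Gribov [3] expressed (1) through $e^+e^-$ data for a black target, where only diagonal transitions survive. For a nucleon, approximate scaling requires strong cancellations between diagonal and nondiagonal terms. These were postulated in [5], and they arise from two-gluon exchange if the states are free $q\bar q$ pairs [6].

Bugaev and Mangazeev [7, 8] argued that the cancellations are ineffective for true bound states. They therefore added a perturbative component to an aligned-jet version of VMD, and described $F_2$ at $Q^2\le10$ GeV$^2$. Their model needs a separation between the two components, a quark mass and a function $\xi$ for the longitudinal mesons, and it overestimates $F_L$.

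Other approaches modify the dipole formula at small $Q^2$. They use a tuned quark mass [2], a fitted enhancement of the photon wave function [9, 10], or an interpolation between nonperturbative and perturbative wave functions [11]. The closest earlier work is that of Dosch, Gousset and Pirner [12]. They exhibited the cancellation in a matrix element of the harmonic oscillator, and proposed to fix an effective mass from the vector current correlator. Their prescription is approximate and depends on which derivative of the correlator is matched.

We show that, for the class of models defined in section 2, the connection with the correlator is exact. The results are as follows.

1. The sum (1) equals Gribov's formula with a cutoff function fixed by a minimum principle. This extends his result to targets that are not black (Theorem 1).
2. Bound states do produce the required cancellations, provided their couplings obey quark-hadron duality. VMD alone then reproduces the perturbative $F_2$ and $F_L$, including normalization (Theorem 2).
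3. At very high energies the effect of confinement is a single dispersion integral. For the real photon it reduces to one measurable mass (Theorem 3).

To our knowledge these results are new. The link between the tail of a wave function and approximation by band-limited functions comes from Krein's prediction theory [13]. We prove the form needed here.

## 2. Outline of the model

The $\rho$, $\omega$ and $\phi$ families are treated separately and their cross sections are added. Their free-quark values of $R$ are $R_0=3/2,\ 1/6,\ 1/3$. We write $s=M^2$ for the squared mass of a hadronic state, and make three assumptions.

(i) Mesons are states of a massless $q\bar q$ pair with momentum fraction $z$ and transverse size $r$. As in light-front holography [14], the mass operator acts on $t=\sqrt{z(1-z)}\,r$:

$$H=-\frac{d^2}{dt^2}+\frac{\nu^2-1/4}{t^2}+U(t).$$

This is the radial part of $-\nabla^2+U$ in a plane, with angular momentum $\nu$. The potential is any smooth even function for which the spectrum starts at some $s>0$.

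(ii) The photon creates the pair by the pointlike QED vertex. Thus $\nu=1$ for transverse photons ($a=T$), $\nu=0$ for longitudinal photons ($a=L$), and the weights in $z$ are the usual ones.

(iii) Scattering conserves $z$ and $r$. The dipole cross section $\hat\sigma(r)$ is continuous and non-decreasing, vanishes at $r=0$ at least as some positive power, and tends to $\sigma_0<\infty$. Its energy dependence is arbitrary, since every statement below refers to one kinematic point.

The cross sections are then

$$\sigma_a=\frac{2\alpha R_0}{3\pi}\int_0^\infty u^2(t)\,\Sigma_a(t)\,dt,\qquad \Sigma_a(t)=\int_0^1 p_a(z)\,\hat\sigma\!\left(\frac{t}{\sqrt{z(1-z)}}\right)dz,\tag{2}$$

with $p_T=\frac32[z^2+(1-z)^2]$ and $p_L=6z(1-z)$. The photon wave function $u$ solves $(H+Q^2)u=0$, is square integrable at infinity, and has the same leading behaviour at $t\to0$ as

$$u_0=Q\sqrt t\,K_\nu(Qt).$$

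With $u=u_0$, equation (2) is the standard massless dipole formula [1]. We denote it by $\sigma_a^{\rm dip}$. As usual, $F_2=Q^2(\sigma_T+\sigma_L)/4\pi^2\alpha$.

Let $\varphi(t,M)$ solve $H\varphi=M^2\varphi$ with $\varphi\simeq t^{\nu+1/2}/2^\nu$ at small $t$, and put $\tilde g(M)=\int\varphi g\,dt$. The current couples to the wave function, or its gradient, at the origin. Hence $R$ is the density in the completeness relation

$$\int g^2dt=\frac1{2R_0}\int\tilde g(M)^2\,s^\nu R(s)\,ds.\tag{3}$$

For $U=0$ we have $\varphi=\sqrt t\,J_\nu(Mt)/M^\nu$ and $R=R_0$. We assume $\int_0^sR=O(s)$. Lorentz invariance requires the potentials $U_T$ and $U_L$ to give the same $R$.

For a confining potential, $R=\sum_nc_n^2\,\delta(s-M_n^2)$ with $c_n^2=9\pi M_n\Gamma_n^{ee}/\alpha^2$. Expanding $u$ in the normalized meson wave functions $\psi_n$ puts (2) in the form (1):

$$\sigma_a=\frac{\alpha}{3\pi}\sum_{n,n'}c_nc_{n'}f_a(M_n)f_a(M_{n'})\int\psi_n\Sigma_a\psi_{n'}\,dt,\qquad f_a(M)=\frac{M^\nu Q^{1-\nu}}{M^2+Q^2}.\tag{4}$$

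The convergence of this sum is established below. The model has one component, and it contains no quark mass, aligned-jet cut or function $\xi$.

Two examples will be used.

*An infinite tower.* The potentials $U_T=\kappa^4t^2$ and $U_L=\kappa^4t^2+2\kappa^2$ both give $M_n^2=4\kappa^2(n+1)$ and $c_n^2=4\kappa^2R_0$. This is the soft-wall spectrum [15].

*Measured resonances and a continuum.* Any $R\ge0$ that vanishes near $s=0$ and equals $R_0$ at large $s$ is realized by the classical Gelfand-Levitan construction [16]. The potential is $U=-2\,\partial_t^2\ln\det(1+\mathcal K_t)$, where $\mathcal K_t$ acts on $L^2(0,t)$ with kernel $\sqrt{t't''}\int J_\nu(Mt')J_\nu(Mt'')(R/R_0-1)M\,dM$. The determinant is a positive entire function of $t^2$, so $U$ is smooth and even.

## 3. Main results of the calculations

### 3.1. The sum over all transitions

Let $\mathcal P_\zeta$ be the set of functions $G(M)=\int h(\tau)\cos M\tau\,d\tau$, where $h$ is real, even, smooth and vanishes for $|\tau|\ge\zeta$.

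**Theorem 1.** *For $Q^2>0$, and for $Q^2=0$ if $a=T$,*

$$\sigma_a=\frac{\alpha}{3\pi}\int_0^\infty P_a(\zeta)\,d\Sigma_a(\zeta),\qquad P_a(\zeta)=\inf_{\substack{G\in\mathcal P_\zeta\\ G(iQ)=1}}\ \int_0^\infty R(s)\,f_a^2(M)\,G^2(M)\,ds.\tag{5}$$

*Proof.* Call $g$ regular if $g/t^{\nu+1/2}$ is smooth and even. We first show that $j\mapsto\tilde j$ maps the regular functions supported in $[0,\zeta]$ onto $\mathcal P_\zeta$, whatever the potential. This is a theorem of Paley-Wiener type (compare [17]).

For such $j$, the function $\tilde j$ is even and entire, and $M^{2k}\tilde j$ is the transform of $H^kj$. The standard estimate $|\varphi|\le Ce^{t|{\rm Im}M|}$ for $t\le\zeta$ gives $|M^{2k}\tilde j|\le C_ke^{\zeta|{\rm Im}M|}$ for all $k$. By the classical Paley-Wiener theorem, $\tilde j\in\mathcal P_\zeta$.

Conversely, solve the wave equation $\partial_\tau^2v=-Hv$ in the plane with zero initial velocity. As initial value take a delta function ($\nu=0$) or its first derivative ($\nu=1$), normalized to $\tilde v=1$. The propagation speed is one, so $v$ is supported in $t\le|\tau|$. Also $\partial_\tau^2\tilde v=-M^2\tilde v$, so $\tilde v=\cos M\tau$. Thus $j=\int hv\,d\tau$ is supported in $[0,\zeta]$ and $\tilde j=G$. All the functions $H^kj=(-1)^k\int h^{(2k)}v\,d\tau$ lie in one Sobolev space, so $j$ is smooth in the plane.

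Now let $g$ be regular and equal to $u$ for $t\ge\zeta$. Then $j=(H+Q^2)g$ is supported in $[0,\zeta]$, and integration by parts gives

$$\tilde j(iQ)=u\varphi'-u'\varphi=Q^{1-\nu},\tag{6}$$

where the constant Wronskian was evaluated at $t\to0$. Therefore $M^\nu\tilde g=f_aG$, where $G=\tilde j/Q^{1-\nu}$ is admissible in (5).

Every admissible $G$ arises in this way. Indeed, take $j$ with $\tilde j=Q^{1-\nu}G$ and set $g=(H+Q^2)^{-1}j$. Beyond $\zeta$ this function is a multiple of $u$, and by (6) the multiple is one.

By (3), the integral to be minimized in (5) equals $2R_0\int g^2dt$. The part of it from $t<\zeta$ can be made arbitrarily small. Hence

$$P_a(\zeta)=2R_0\int_\zeta^\infty u^2dt.\tag{7}$$

Inserting $\Sigma_a(t)=\int_0^td\Sigma_a$ in (2) gives (5). ∎

A hard wall is covered as well. The proof applies for $\zeta$ below the wall, and beyond it both sides of (7) vanish because $P_a$ is non-increasing.

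The proof also justifies (4). Take $b\in\mathcal P_1$ with $b(0)=1$, and insert the factors $b(\epsilon M_n)b(\epsilon M_{n'})$ in the sum. The corresponding wave function is exactly $b(i\epsilon Q)u$ for $t\ge\epsilon$. Its squared norm is $O(\ln1/\epsilon)$, so the region $t<\epsilon$ contributes $O(\Sigma_a(\epsilon)\ln1/\epsilon)\to0$. The regulated sum therefore tends to (2).

Formula (5) involves neither the potential nor the meson wave functions. It is also stable: if $R_1\le CR_2$, then $\sigma_a[R_1]\le C\sigma_a[R_2]$. A uniform relative error in $R$ is never amplified, in spite of the cancellations in (4).

### 3.2. The structure functions at large $Q^2$

We measure the violation of duality by

$$D(s)=\int_0^s\left(\frac{R(s')}{R_0}-1\right)ds'.$$

If every meson carries the free-quark weight of its own interval in $s$, then $|D|$ is at most the length of that interval. Thus $D$ is bounded for $M_n^2\sim n$, and is $O(\sqrt s)$ for $M_n^2\sim n^2$. For resonances followed by a dual continuum, $D$ is integrable.

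**Theorem 2.** *Let $|D(s)|\le\mu\sqrt s+\Delta+D_1(s)$, where all three terms are non-negative and $\int D_1ds=\Lambda^4$. Let $\hat\sigma(r)/r^2$ be non-increasing. Then, for all $Q>0$ and at any energy,*

$$\left|\frac{\sigma_T}{\sigma_T^{\rm dip}}-1\right|\le\frac{1.6\,\mu}{Q}+\frac{1.2\,\Delta}{Q^2}+\frac{4.6\,\Lambda^4}{Q^4},\qquad \left|\frac{\sigma_L}{\sigma_L^{\rm dip}}-1\right|\le\frac{1.8\,\mu}{Q}+\frac{5\Delta}{Q^2}+\frac{19\,\Lambda^4}{Q^4}.\tag{8}$$

*Proof.* The admissible set in (5) does not depend on $U$, so we may parametrize it using $U=0$. It then corresponds to the regular $g$ equal to $u_0$ for $t\ge\zeta$, through

$$e(M)\equiv f_aG=\int\sqrt t\,J_\nu(Mt)\,g(t)\,dt.$$

With $m_k=\int t^kg^2dt$ we obtain

$$P_a=2R_0\inf_g\,(m_0+\delta[e]),\qquad \delta[e]=\frac12\int e^2\,dD=-\int D\,e\,e'\,dM.\tag{9}$$

We now bound $\delta$. Plancherel's theorem in the plane gives

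$$\int e^2M\,dM=m_0,\qquad\int\left(e'^2+\frac{\nu^2e^2}{M^2}\right)M\,dM=m_2,$$

and, for $\nu=0$, $\int(e''^2+e'^2/M^2)M\,dM=m_4$. It follows that $\int M|ee'|\,dM\le\sqrt{m_0m_2}$. It also follows that $\int|ee'|\,dM$ is at most $m_2/2$ for $T$ and $\sqrt{m_0m_4}$ for $L$.

The term $D_1$ contributes at most $\frac12\Lambda^4\sup|ee'/M|$. Put $I_p=\int t^p|g|\,dt$. Since $|J_0|\le1$, $|J_1(x)/x|\le\frac12$ and $|J_1'|\le\frac12$, the supremum is at most $I_{3/2}^2/4$ for $T$ and $I_{1/2}I_{5/2}/2$ for $L$. The Cauchy-Schwarz inequality with weight $At^{2p-1}+t^{2p+3}/A$, optimized in $A$, gives Carlson's inequality $I_p^2\le\frac\pi2\sqrt{m_{2p-1}m_{2p+3}}$. Altogether,

$$|\delta|\le\begin{cases}\mu\sqrt{m_0m_2}+\frac12\Delta\,m_2+\frac{\pi}{16}\Lambda^4\sqrt{m_2m_6}&(T),\\[3pt] \mu\sqrt{m_0m_2}+\Delta\sqrt{m_0m_4}+\frac\pi8\Lambda^4(m_0m_4^2m_8)^{1/4}&(L).\end{cases}\tag{10}$$

Let $\bar m_k$ be the mean of $t^k$ in the normalized weight proportional to $t^2u_0^2$. The integral

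$$\int_0^\infty x^{2n-1}K_\nu^2\,dx=\frac{2^{2n-3}\,\Gamma(n+\nu)\Gamma^2(n)\Gamma(n-\nu)}{\Gamma(2n)}$$

gives, in units $Q=1$,

$$T:\ \ \bar m_2=\tfrac{12}5,\ \ \bar m_6=\tfrac{1536}7;\qquad L:\ \ \bar m_2=\tfrac{16}5,\ \ \bar m_4=\tfrac{864}{35},\ \ \bar m_8=\tfrac{614400}{77}.$$

Each product in (10) has exponents $\theta_k$ that sum to one, so

$$\prod m_k^{\theta_k}\le\Big(\prod\bar m_k^{\theta_k}\Big)\sum\theta_k\frac{m_k}{\bar m_k}.$$

Hence $|\delta|\le\int wg^2dt$, where $w(t)$ is a polynomial with non-negative coefficients, independent of $g$ and $\zeta$. Its mean $\bar w$ is the right side of (10) evaluated at $m_k=\bar m_k$.

We claim that

$$\int_\zeta^\infty(1-w)u_0^2\,dt\le\frac{P_a(\zeta)}{2R_0}\le\int_\zeta^\infty(1+w)u_0^2\,dt.$$

The upper bound follows by letting $g\to0$ on $t<\zeta$. If $w(\zeta)\le1$, the region $t<\zeta$ contributes non-negatively to $\int(1-w)g^2dt$, which proves the lower bound. If $w(\zeta)>1$, the left side is negative while $P_a\ge0$.

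Integration with $d\Sigma_a\ge0$ now gives

$$\left|\frac{\sigma_a}{\sigma_a^{\rm dip}}-1\right|\le\frac{\int w\,u_0^2\,\Sigma_a\,dt}{\int u_0^2\,\Sigma_a\,dt}\le\bar w.$$

The last step is Chebyshev's integral inequality, since $w$ is non-decreasing and $\Sigma_a/t^2$ is non-increasing. Inserting the $\bar m_k$ and rounding upwards gives (8). ∎

The oscillator tower shows how strong the cancellation is. Its diagonal cross sections tend to $\sigma_0$ as $n\to\infty$, so the diagonal part of $\sigma_T$ in (4) diverges. Yet the full sum obeys (8) with $\Delta=4\kappa^2$ and $\mu=\Lambda=0$. The lack of cancellation found in [7, 8] is therefore not a general property of bound states. In the present model the ratio $F_L/F_2$ at large $Q^2$ approaches that of the dipole picture, with nothing to adjust.

### 3.3. Very high energies and the real photon

In saturation models $\hat\sigma$ approaches $\sigma_0$ at smaller and smaller $r$ as the energy grows. Let $\langle\cdots\rangle$ denote the mean with the weight $d\hat\sigma(r)/\sigma_0$. Define

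$$\Lambda^4=\int|D|\,ds,\qquad d=\int\frac{Q^2|D|\,ds}{(s+Q^2)^2},\qquad\int_0^S\frac{R\,ds}{s}=R_0\ln\frac S{m_*^2}+o(1)\quad(S\to\infty).$$

Since $D(s)+s$ is non-decreasing, a value $|D|=h$ forces an adjacent area of at least $h^2/2$ under $|D|$. For finite $\Lambda$, therefore, $D\to0$ and $d\le\sup|D|\le\sqrt2\Lambda^2$.

**Theorem 3.** *Let $\Lambda\le4m_*$ be finite. For every $Q>0$,*

$$\sigma_a=\sigma_a^{\rm dip}+\frac{\alpha\sigma_0}{3\pi}\left(B_a+R_0\varepsilon_a\right),\qquad B_a=\int_0^\infty(R-R_0)f_a^2\,ds,\tag{11}$$

*where*

$$|\varepsilon_T|\le\tfrac3{20}\,d\,\langle r^2\rangle+\tfrac1{70}\Lambda^4\langle r^4\rangle,$$

*and $\varepsilon_L=O(\langle r^2(1+|\ln Qr|)\rangle)$ at fixed $Q$. For the real photon,*

$$\sigma_{\gamma p}=\frac{\alpha R_0\sigma_0}{3\pi}\left[\Big\langle\ln\frac4{m_*^2r^2}\Big\rangle+\frac{13}6-2\gamma_E+\varepsilon\right],\qquad|\varepsilon|\le\frac{\Lambda^4\langle r^4\rangle}{70}.\tag{12}$$

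*Proof.* Let $P_a^0$ be (7) with $u=u_0$, and put $E_a=(P_a-P_a^0-B_a)/R_0$. In (9) write $k=u_0-g$ and $y^2=\int_0^\zeta g^2dt$. Then $k$ is supported in $[0,\zeta]$, and

$$E_a=2\inf_g\left(y^2+\delta[e]-\delta[f_a]\right),\qquad\delta[e]-\delta[f_a]=\frac12\int D\,\partial_s(f_a^2-e^2)\,ds.\tag{13}$$

*Transverse photons.* Here $e=f_T-M\Psi$, with $\Psi=\int k\,t^{3/2}\,\frac{J_1(Mt)}{Mt}\,dt$, and

$$f_T^2-e^2=\frac{2s}{s+Q^2}\Psi-(M\Psi)^2.$$

Since $u_0\le t^{-1/2}$,

$$n_1\equiv\int|k|t^{3/2}dt\le\frac{\zeta^2}2(1+y),\qquad n_2\equiv\int|k|t^{7/2}dt\le\frac{\zeta^4}4(1+\sqrt2y).$$

The Bessel bounds used above, together with $|J_2(x)|\le x^2/8$, give

$$|\Psi|\le n_1/2,\qquad|\partial_s\Psi|\le n_2/16,\qquad|\partial_s(M\Psi)^2|\le n_1^2/4.\tag{14}$$

With $\beta=d\zeta^2/4$ and $\lambda=\Lambda^4\zeta^4$, it follows that

$$|\delta[e]-\delta[f_T]|\le\beta+\frac{3\lambda}{64}+(\beta+0.085\lambda)\,y+\frac{\lambda y^2}{32}.$$

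Letting $y\to0$ gives $E_T\le d\zeta^2/2+3\lambda/32$ for all $\zeta$.

For the lower bound, suppose first that $\lambda\le8$. Then $\beta\le1$, so $(\beta+0.085\lambda)^2\le2.36\beta+0.058\lambda$. Minimizing over $y$ gives

$$-E_T\le2\beta+\frac{3\lambda}{32}+\frac23(\beta+0.085\lambda)^2\le0.9\,d\zeta^2+0.14\lambda.\tag{15}$$

For $\lambda>8$ we need an upper bound on $P_T$. In (5) take $G\propto J_0(M(\zeta-\epsilon))\,b(\epsilon M)$, where $b\in\mathcal P_1$ has $h\ge0$ and $b(0)=1$. This product is at least one at $M=iQ$, and $|b|\le1$ on the real axis. Letting $\epsilon\to0$, we find for all $Q\ge0$

$$\frac{P_T}{R_0}\le\int\frac{R\,J_0^2(M\zeta)}{R_0\,s}\,ds=\ell(\zeta)+\int D\,\partial_s\frac{1-J_0^2}{s}\,ds\le\ell(\zeta)+\frac{3\lambda}{32},\tag{16}$$

where $\ell(\zeta)=\ln(4/m_*^2\zeta^2)-2\gamma_E$. The equality uses $\int_0^S(1-J_0^2)\,ds/s=\ln(S\zeta^2/4)+2\gamma_E+o(1)$. The last inequality is (14) with $k=t^{-1/2}$, for which $(1-J_0^2)/s=2\Psi-(M\Psi)^2$.

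Let $\zeta_1$ be the point where $\lambda=8$. The condition $\Lambda\le4m_*$ gives $\ell(\zeta_1)<1.97$. Since $P_T\ge0$ and $P_T^0$ decreases, (15) and (16) give for $\zeta>\zeta_1$

$$-E_T(\zeta)\le\frac{P_T(\zeta_1)}{R_0}-E_T(\zeta_1)\le1.97+0.75+1.12+0.9\,d\zeta_1^2\le\frac\lambda2+d\zeta^2.$$

Thus, for all $\zeta$,

$$|E_T|\le d\zeta^2+\tfrac12\Lambda^4\zeta^4.\tag{17}$$

The means of $z(1-z)$ and $z^2(1-z)^2$ with the weight $p_T$ are $3/20$ and $1/35$. Integrating (17) with $d\Sigma_T$ proves the bound on $\varepsilon_T$.

*The real photon.* As $Q\to0$, we have $d\to0$ and

$$\frac{P_T^0}{R_0}=\ln\frac{4}{Q^2\zeta^2}-2\gamma_E-1+o(1),\qquad\frac{B_T}{R_0}=\ln\frac{Q^2}{m_*^2}+1+o(1).$$

The sum of these tends to $\ell(\zeta)$. If $G$ is admissible at $Q=0$, then $G/G(iQ)$ is admissible at small $Q$. Passing to the limit in (17) for each such $G$ gives $P_T/R_0\ge\ell-\lambda/2$ at $Q=0$. The upper bound is (16). The mean of $\ln z(1-z)$ with the weight $p_T$ is $-13/6$, and (12) follows.

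*Longitudinal photons.* The function $F=f_L-e=\int\sqrt t\,J_0(Mt)\,k\,dt$ satisfies $|F|\le\zeta\|k\|$ and $|\partial_sF|\le\zeta^3\|k\|$. At fixed $Q$ and small $\zeta$ this gives

$$|\delta[e]-\delta[f_L]|\le C(\zeta\|k\|+\zeta^4\|k\|^2),\qquad\|k\|\le y+O(\zeta|\ln Q\zeta|).$$

By (13), $E_L=O(\zeta^2|\ln Q\zeta|)$. For the remaining $\zeta$, $E_L$ is bounded, because $P_L$ and $P_L^0$ are non-negative and non-increasing. Integration with $d\Sigma_L$ completes the proof. ∎

Equation (11) has the form of a two-component model, but here both terms and the remainder are derived. The subtraction of $R_0$ removes the double counting between mesons and quarks.

### 3.4. Numerical consequences

All numbers below follow by direct substitution in the formulas. As in [12], we take one narrow resonance and a dual continuum in each family:

$$R=R_0\left[s_0\,\delta(s-M_V^2)+\theta(s-s_0)\right],\qquad s_0=\frac{9\pi M_V\Gamma_V^{ee}}{\alpha^2R_0}.$$

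Then $m_*^2=s_0e^{-s_0/M_V^2}$ and $\Lambda^4=\frac12[M_V^4+(s_0-M_V^2)^2]$. The masses and widths of [18] give the following values, and $\Lambda\le4m_*$ holds in each row.

| $V$ | $\Gamma^{ee}$ (keV) | $s_0$ (GeV$^2$) | $m_*$ (GeV) | $\Lambda^4$ (GeV$^4$) |
|---|---|---|---|---|
| $\rho$ | 7.04 | 1.93 | 0.279 | 1.07 |
| $\omega$ | 0.60 | 1.50 | 0.361 | 0.58 |
| $\phi$ | 1.27 | 2.06 | 0.533 | 1.06 |

In the sum over families, (12) holds with $R_0=2$ and with the $R_0$-weighted geometric mean $m_*=0.317$ GeV.

**The effective quark mass.** For a quark of mass $m$ and $mr\ll1$, the usual dipole formula gives (12) with $m_*$ replaced by $m$ and $13/6$ replaced by $1/2$. The mass that imitates confinement at very high energies is therefore

$$m_{\rm eff}=m_*e^{-5/6}\approx0.14\ {\rm GeV},\tag{18}$$

independently of $\hat\sigma$. This is the value chosen in [2] to match photoproduction, although no scattering data enter (18). Such close agreement is partly accidental, since a 5% change of the $\rho$ leptonic width changes $m_{\rm eff}$ by about 4%.

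**The real photon.** For the cross section $\hat\sigma=\sigma_0(1-e^{-r^2Q_s^2/4})$ of [2], equation (12) becomes

$$\sigma_{\gamma p}=\frac{2\alpha\sigma_0}{3\pi}\left[\ln\frac{Q_s^2}{m_*^2}+\frac{13}6-\gamma_E+\varepsilon\right],\qquad|\varepsilon|\le\frac{0.47\ {\rm GeV}^4}{Q_s^4}.\tag{19}$$

The three-flavour fit of [2], which did not include photoproduction points, has $\sigma_0=23.03$ mb and $Q_s^2=(3.04\cdot10^{-4}/x)^{0.288}$ GeV$^2$. At $W=200$ GeV and $x=M_\rho^2/W^2$, equation (19) gives 169 μb, with a remainder of at most 3 μb. H1 measured $165\pm2\pm11$ μb [19].

This is only a consistency check. The parameters were fitted with a different photon wave function, and the choice of $x$ at $Q^2=0$ is an additional input. The choice $x=4m_{\rm eff}^2/W^2$ would give 190 μb.

**Large $Q^2$.** By (8), $\sigma_T$ and $\sigma_L$ differ from their dipole values by at most 5% and 21% at $Q^2=10$ GeV$^2$. At $Q^2=30$ GeV$^2$ the bounds are 0.6% and 2.3%.

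**Very small $x$.** Use the same $\hat\sigma$ and expand $P_a^0$ at small $Q\zeta$ in (11). At fixed $Q^2$, up to terms $O(Q_s^{-2}\ln^2Q_s)$,

$$F_2=\frac{\sigma_0Q^2}{12\pi^3}\left[R_0\left(\ln\frac{Q_s^2}{Q^2}+\frac{13}6-\gamma_E\right)+\int\frac{(R-R_0)\,ds}{s+Q^2}\right],\qquad F_L=\frac{\sigma_0Q^4}{12\pi^3}\int\frac{R\,ds}{(s+Q^2)^2}.$$

These are Gribov's black-target expressions, with the upper limit of his logarithmic mass integral now calculated: it is $e^{13/6-\gamma_E}Q_s^2\approx4.9\,Q_s^2$.

As $Q^2\to0$, the integral in $F_L$ tends to 10.4 GeV$^{-2}$. The massive-quark dipole formula has in its place $R_0/5m^2$, which is 20 GeV$^{-2}$ for $m=0.14$ GeV. The mass that reproduces $\sigma_{\gamma p}$ thus gives about twice our $F_L$ in this limit.

## 4. Conclusions

Under assumptions (i)-(iii), generalized VMD with all radial excitations and nondiagonal transitions is summed exactly by formula (5). The $e^+e^-$ ratio replaces the soft-hard separation, the quark mass and the function $\xi$ of the two-component model [7]. It also replaces the tuned or fitted modifications of the photon wave function in [2, 9-11]. One hadronic formula covers all $Q^2$. It joins the perturbative result with the error (8), and at the very high energies of cosmic ray physics it reduces to (11) and (12).

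The theorems are statements about this class of models, not about full QCD. Gluonic components of the photon, current quark masses, charm and Reggeon exchange are not included, and the stated error bounds do not cover them. When both $Q^2$ and $Q_s^2$ are of hadronic size, (5) remains exact but has to be evaluated numerically. We have not performed a global fit to structure function data.
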